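\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\br}{\bar{\rho}}

\title{Quadratic equations for Galois deformation rings of $p$-adic fields.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\footnotetext{2020 Mathematics Subject Classification 11F80 (primary), 11S25, 16G20 (secondary).
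Keywords: Galois deformation rings, Goldman--Millson theorem, formality, mesh algebras.}

\begin{abstract}
We prove an analogue of the Goldman--Millson theorem for the Galois group of a $p$-adic field $K$. The framed deformation ring of a semisimple mod $p$ representation of dimension $n$ is defined by homogeneous quadratic equations if and only if its constituents contain no complete orbit under the cyclotomic twist. This condition always holds when $n<[K(\mu_p):K]$, and the equations then express the vanishing of a cup product. In characteristic zero no condition on the twists is needed, and $\GL_n$ can be replaced by any linear algebraic group.
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction.}

\subsection{Background.}
Let $K$ be a finite extension of $\Qp$ of degree $d$, with absolute Galois group $G_K$. Let $\cO$ be the ring of integers of another finite extension $E$ of $\Qp$, with residue field $k$. The lifts of a representation $\br:G_K\to\GL_n(k)$ are parametrized by a complete local $\cO$-algebra $R^{\square}_{\br}$, which is a basic object in modularity lifting and in the $p$-adic Langlands program. Mazur's obstruction theory presents this ring by $\dim\rH^2(G_K,\ad\br)$ power series on the space of cocycles, and the obstruction of second order is the cup product (\cite[\S1.6]{Ma}). The obstructions of higher order are Massey products. Wang-Erickson organized them into an $A_\infty$-structure on Galois cohomology (\cite{WE}).

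For the fundamental group of a compact K\"ahler manifold the terms of higher order can be removed. By theorems of Goldman--Millson and Simpson, the deformation space of a semisimple representation is the quadratic cone defined by the cup product (\cite{GM}, \cite{Si}). Pridham proved an analogue for smooth proper varieties over finite fields (\cite{Pr}). These proofs use harmonic forms or Frobenius weights, and neither tool is available for $G_K$ with $p$-adic coefficients. We ask for which semisimple representations of $G_K$ the same conclusion holds.

When $n=2$, B\"ockle computed deformation rings from the structure of Demu\v{s}kin groups (\cite{Bo}), and B\"ockle--Juschka studied the leading terms of the equations (\cite{BJ}). If moreover $K=\Qp$ and $p\geq5$, the singular rings are defined by one quadric (\cite[Appendix B]{Pa}, \cite{JNW}). For general $n$, B\"ockle--Iyengar--Pa\v{s}k\=unas proved that $R^{\square}_{\br}$ is a normal complete intersection of the expected dimension (\cite{BIP}). There are results of the same kind for other groups (\cite{PQ}) and for $(\varphi,\Gamma)$-modules (\cite{Mi}). They do not decide whether the terms of higher order can be removed. As far as we know, this has been open for general $n$, even in characteristic zero. Here we answer the question for all $n$, $p$ and $K$.

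\subsection{Contents of this article.}
We treat mod $p$ and $p$-adic representations together. Let $\Lambda$ be $\cO$ or $E$, and let $\kappa$ be its residue field, so that $\kappa$ is $k$ or $E$. A complete local $\Lambda$-algebra is called \emph{quadratic} if it is isomorphic to $\Lambda[[y_1,\dots,y_N]]/(q_1,\dots,q_r)$ for some homogeneous polynomials $q_i$ of degree two. A finite set $\Sigma$ of isomorphism classes of absolutely irreducible representations of $G_K$ over $\kappa$ is called \emph{acyclic} if there is no $S$ such that all the Tate twists $S,S(1),S(2),\dots$ belong to $\Sigma$.

The argument has four steps, which occupy sections 1 to 4:
\begin{itemize}
\item[Step 1]: Construction, from the cup product, of a graded algebra $\Pi$ attached to an acyclic set $\Sigma$,
\item[Step 2]: Classification by $\Pi$-modules of all representations with constituents in $\Sigma$,
\item[Step 3]: Computation of their deformation rings,
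\item[Step 4]: Extension to other groups in characteristic zero.
\end{itemize}

In step 1 we take the quiver whose vertices are the elements of $\Sigma$ and whose arrows form bases of the groups $\mathrm{Ext}^1$. For each $S\in\Sigma$ with $S(1)\in\Sigma$, Tate duality gives one relation among the paths of length two from $S$ to $S(1)$. The quotient $\Pi$ of the path algebra by these relations is a mesh algebra, and it is defined over $\mathbb{Z}$. Step 2 gives the following result.

\begin{thm}$(\mathrm{Theorem}\,\ref{equiv},\ \mathrm{Theorem}\,\ref{formal})$
Let $\Sigma$ be acyclic.
\begin{itemize}
\item[$\mathrm{(1)}$] The category of representations of $G_K$ on $\Lambda$-modules of finite length with constituents in $\Sigma$ is equivalent to the category of nilpotent $\Pi$-modules of finite length.
\item[$\mathrm{(2)}$] If $\br$ is a direct sum of elements of $\Sigma$, then the differential graded algebra $C^{\bullet}(G_K,\ad\br)$ is formal.
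\end{itemize}
\end{thm}

Our main theorem is obtained in step 3.

\begin{thm}$(\mathrm{Theorem}\,\ref{main})$
Let $\br:G_K\to\GL_n(\kappa)$ be a direct sum of absolutely irreducible representations. The following are equivalent.
\begin{itemize}
\item[$\mathrm{(1)}$] The set of constituents of $\br$ is acyclic.
\item[$\mathrm{(2)}$] There is a lift $\rho:G_K\to\GL_n(\Lambda)$ such that all $\rH^q(G_K,\ad\rho)$ are free over $\Lambda$ and $R^{\square}_{\br}$ is the completed local ring at the origin of
\[
\{c\in Z^1(G_K,\ad\rho)\mid c\cup c=0\ \text{in}\ \rH^2(G_K,\ad\rho)\}.
\]
\item[$\mathrm{(3)}$] $R^{\square}_{\br}$ is quadratic.
\end{itemize}
Condition $\mathrm{(1)}$ holds if $\Lambda=E$, and it holds if $\Lambda=\cO$ and $n<[K(\mu_p):K]$.
\end{thm}

\begin{rem}
If the constituents form an acyclic set but $\br$ is not semisimple, then $R^{\square}_{\br}$ is the completion of the same cone at another point (Theorem \ref{model}). So, for fixed $n$ and $d$, finitely many quadratic cones over $\mathbb{Z}$ account for all deformation rings at all primes $p>nd+1$ (Corollary \ref{uniform}). The completion at such a point need not be quadratic, already for $n=3$ (Proposition \ref{example}).
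\end{rem}

In step 4 we use a graded Lie algebra in place of $\Pi$. This step requires characteristic zero.

\begin{thm}$(\mathrm{Theorem}\,\ref{group})$
Let $G$ be a linear algebraic group over $E$ with Lie algebra $\fg$. Let $\rho:G_K\to G(E)$ be a continuous homomorphism for which $\fg$ is a semisimple $G_K$-module. Then the framed deformation ring of $\rho$ is the completed local ring at the origin of
\[
\{c\in Z^1(G_K,\fg)\mid [c,c]=0\ \text{in}\ \rH^2(G_K,\fg)\}.
\]
\end{thm}

\begin{rem}
The method has several precedents. Removing higher terms one degree at a time by means of a perfect pairing is the basis of the classification of Demu\v{s}kin groups (\cite{La}). For $2$-Calabi--Yau categories in characteristic zero, where the duality has no twist, local descriptions by preprojective algebras are due to Van den Bergh, Bocklandt--Galluzzi--Vaccarino and Davison (\cite{VdB}, \cite{BGV}, \cite{Da}). Section 4 adapts these ideas. The straightening of mesh relations on a translation quiver goes back to Riedtmann and Bongartz--Gabriel (\cite{Ri}, \cite{BG}). What makes the argument work over $\cO$ is that the twist in Tate duality turns the cyclic rotation of paths into a nilpotent operator (Lemma \ref{rotation}), so that no denominators occur.
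\end{rem}

\subsection*{Notation.}
We keep $K$, $d$, $E$, $\cO$, $k$, $\Lambda$, $\kappa$ as above. We write $\varpi$ for a uniformizer of $\cO$ and $\fm$ for the maximal ideal of $\Lambda$, which is zero if $\Lambda=E$. The twist of $V$ by the $r$-th power of the cyclotomic character $\chi$ is $V(r)$. All representations and cochains are continuous. The cochain complex is $(C^{\bullet}(G_K,-),\partial)$, and we often abbreviate $\rH^q(G_K,-)$ to $\rH^q(-)$ and $Z^1(G_K,-)$ to $Z^1(-)$. For $\br:G_K\to\GL_n(\kappa)$, the ring $R^{\square}_{\br}$ pro-represents the lifts of $\br$ to Artin local $\Lambda$-algebras with residue field $\kappa$.

We use the following theorems of Tate (\cite[Chapter VII]{NSW}; for $\cO$ and $E$ one passes to the limit). If $V$ is finitely generated over $\Lambda$, then so is $\rH^q(V)$, and $\rH^q(V)=0$ for $q>2$. We have $\rH^2(\Lambda(1))=\Lambda$. If $V$ is a vector space over $k$ or $E$, then the cup product is a perfect pairing between $\rH^q(V)$ and $\rH^{2-q}(V^{\vee}(1))$, and the dimensions $h^q(V)$ satisfy
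\begin{equation}\label{euler}
h^1(V)=d\dim V+h^0(V)+h^2(V).
\end{equation}

\section{Galois cohomology and mesh algebras.}
We first compute the cohomology attached to an acyclic set. Then we define $\Pi$ and prove the two facts about it that are needed later.

\subsection{Acyclic sets of irreducible representations.}

\begin{lemma}\label{auto}
Let $\Sigma$ be a finite set of isomorphism classes of absolutely irreducible representations over $\kappa$. If $\kappa=E$, or if $\kappa=k$ and $\sum_{S\in\Sigma}\dim S<[K(\mu_p):K]$, then $\Sigma$ is acyclic.
\end{lemma}
\begin{proof}
Suppose that $S(r)\in\Sigma$ for all $r\geq0$. Since $\Sigma$ is finite, there is a smallest $l\geq1$ with $S(l)\cong S$. Taking determinants, we find that $\chi^{l\dim S}$ is trivial as a character with values in $\kappa^{\times}$. This is impossible for $\kappa=E$. For $\kappa=k$ it gives $[K(\mu_p):K]\leq l\dim S\leq\sum_{S'\in\Sigma}\dim S'$.
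\end{proof}

Until the end of section 2 we fix an acyclic set $\Sigma=\{\bar V_i\}_{i\in I}$, and we put $n_i:=\dim\bar V_i$. Let $I_0$ be the set of $j\in I$ with $\bar V_j(1)\in\Sigma$. For $j\in I_0$ define $j^+\in I$ by $\bar V_{j^+}\cong\bar V_j(1)$. The map $j\mapsto j^+$ is injective and has no periodic point. So $j^+\neq j$, and $I$ is a disjoint union of finite strings $j,j^+,j^{++},\dots$.

When $\Lambda=\cO$, every $\bar V_j$ lifts to $\cO$, because $\rH^2(\ad\bar V_j)$ is dual to $\Hom_{G_K}(\bar V_j,\bar V_j(1))=0$. We lift the first member of each string and take its twists. For either choice of $\Lambda$ we obtain representations $(V_i,\rho_i)$ on free $\Lambda$-modules with
\[
V_i\otimes_{\Lambda}\kappa\cong\bar V_i,\qquad V_{j^+}=V_j(1)\quad(j\in I_0).
\]
Put $M_{ij}:=\Hom_{\Lambda}(V_j,V_i)$. Cup products between these modules are taken with respect to composition. The symbol $\delta_{i,j^+}$ means $0$ if $j\notin I_0$.

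\begin{lemma}\label{cohom}
\begin{itemize}
\item[$\mathrm{(1)}$] The $\Lambda$-modules $\rH^0(M_{ij})$, $\rH^1(M_{ij})$, $\rH^2(M_{ij})$ are free, of ranks
\[
\delta_{i,j},\qquad dn_in_j+\delta_{i,j}+\delta_{i,j^+},\qquad \delta_{i,j^+}.
\]
For a finitely generated $\Lambda$-module $N$ we have $\rH^q(M_{ij}\otimes N)=\rH^q(M_{ij})\otimes N$.
\item[$\mathrm{(2)}$] For $j\in I_0$ the trace identifies $\rH^2(M_{j^+j})$ with $\rH^2(\Lambda(1))=\Lambda$, and for every $i$ the cup product $\rH^1(M_{j^+i})\times\rH^1(M_{ij})\to\Lambda$ is perfect.
\end{itemize}
\end{lemma}
\begin{proof}
The corresponding statements for $\bar M_{ij}:=M_{ij}\otimes\kappa$ follow from Schur's lemma, duality and (\ref{euler}), since $M_{j^+i}=M_{ij}^{\vee}(1)$. This settles the case $\Lambda=E$.

For $\Lambda=\cO$ we use the exact sequences
\[
0\to\rH^q(M_{ij})/\varpi^r\to\rH^q(M_{ij}/\varpi^r)\to\rH^{q+1}(M_{ij})[\varpi^r]\to0.
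\]
Take $r=1$. The map $\rH^0(M_{ij})\to\rH^0(\bar M_{ij})$ is onto, so $\rH^1(M_{ij})$ has no torsion. The module $\rH^2(M_{ij})$ is zero unless $i=j^+$, and in that case it is cyclic. The trace $M_{j^+j}\to\cO(1)$ is onto and $\rH^2$ is right exact. So this cyclic module surjects onto $\cO$, and the surjection is an isomorphism. Thus all the groups are free. The sequences above now give the compatibility with $\otimes N$. The ranks and the perfectness can be read off modulo $\varpi$.
\end{proof}

\subsection{The mesh algebra.}
The map $I\times I_0\to I\times I$, $(i,j)\mapsto(j^+,i)$, is injective. It has no periodic point, because its square is $(i,j)\mapsto(i^+,j^+)$. So it divides $I\times I$ into finite strings. We choose a basis of $\rH^1(M_{ij})$ for the first pair of each string, and we continue along the string by taking dual bases for the pairing of Lemma \ref{cohom}.

Let $Q$ be the quiver with vertex set $I$ which has one arrow $a:j\to i$ for each basis vector of $\rH^1(M_{ij})$. We write $s(a)=j$ and $t(a)=i$, and we fix a cocycle $c_a\in Z^1(M_{ij})$ representing this vector. For $j\in I_0$, duality gives a bijection $a\mapsto a^*$ from the arrows starting at $j$ to the arrows ending at $j^+$, with $s(a^*)=t(a)$. For arrows $a:j\to i$ and $b:i\to j^+$ we have
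\begin{equation}\label{dual}
[c_b\cup c_a]=\begin{cases}1&\text{if }b=a^*,\\0&\text{otherwise.}\end{cases}
\end{equation}
Paths are composed like maps, so $ba$ means $a$ followed by $b$. The empty path at $i$ is $e_i$.

\begin{defn}
The mesh algebra $\Pi=\bigoplus_{m\geq0}\Pi_m$ is the quotient of the path algebra $\Lambda Q$, graded by length, by the relations
\[
\omega_j:=\sum_{s(a)=j}a^*a\qquad(j\in I_0).
\]
\end{defn}

The quiver and the relations depend only on $d$, the integers $n_i$ and the map $j\mapsto j^+$.

\begin{lemma}\label{koszul}
Each $e_i\Pi_me_j$ is free over $\Lambda$. For every $j\in I$ the sequence
\[
0\to\Pi e_{j^+}\xrightarrow{u\mapsto(ua^*)_a}\bigoplus_{s(a)=j}\Pi e_{t(a)}\xrightarrow{(u_a)\mapsto\sum u_aa}\Pi e_j\to\Lambda e_j\to0
\]
is exact, where the first term is omitted if $j\notin I_0$.
\end{lemma}
\begin{proof}
For each $j\in I_0$ choose a loop $b_j$ at $j$. Order the arrows so that the $b_j$ are larger than all the others. Order the paths of a given length lexicographically, beginning with the arrow traversed first. The leading term of $\omega_j$ is then $b_j^*b_j$, with coefficient $1$. The arrow $b_j^*:j\to j^+$ is not a loop, so no two leading terms overlap. By the diamond lemma (\cite[Theorem 1.2]{Bg}), the paths containing no $b_j^*b_j$ form a basis of $\Pi$.

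Since $b_j^*$ is not a loop, the map $u\mapsto ub_j^*$ sends distinct basis paths of $\Pi e_{j^+}$ to distinct basis paths. Hence the first map of the sequence is injective. Exactness at the other places expresses the presentation of $\Pi$ by generators and relations.
\end{proof}

The next lemma will remove all obstructions of order at least three.

\begin{lemma}\label{rotation}
For $m\geq2$ the following map is surjective:
\begin{align*}
D_m:\bigoplus_a e_{t(a)}\Pi_{m-1}e_{s(a)}&\longrightarrow\bigoplus_{j\in I_0}e_{j^+}\Pi_me_j,\\
(y_a)_a&\longmapsto\sum_{j\in I_0}\ \sum_{s(a)=j}(y_{a^*}a+a^*y_a).
\end{align*}
\end{lemma}
\begin{proof}
Let $\gamma$ be a path of length $m$ from $j$ to $j^+$. Write $\gamma=\gamma'a$, where $a:j\to i$ is its first arrow. Put
\[
\theta(\gamma):=\begin{cases}(a^*)^*\gamma'&\text{if }i\in I_0,\\0&\text{otherwise.}\end{cases}
\]
In the first case $\theta(\gamma)$ is a path of length $m$ from $i$ to $i^+$. The path $\gamma'$ has the same endpoints as $a^*$. Taking $y_{a^*}=\gamma'$ and all other components zero, we see that the class of $\gamma+\theta(\gamma)$ lies in the image of $D_m$.

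If $\gamma$ passes through the vertices $j_0,j_1,\dots,j_m=j_0^+$ and $\theta(\gamma)\neq0$, then $\theta(\gamma)$ passes through $j_1,\dots,j_m,j_1^+$. So $\theta^m(\gamma)$ is zero or starts at $j_0^+$. The string containing $j_0$ is finite, hence $\theta^r(\gamma)=0$ for large $r$. Therefore
\[
\gamma=\sum_{r\geq0}(-1)^r\bigl(\theta^r(\gamma)+\theta^{r+1}(\gamma)\bigr)
\]
is a finite sum, and its class lies in the image of $D_m$.
\end{proof}

\section{Classification of representations with constituents in $\Sigma$.}
We construct a representation of $G_K$ with coefficients in the completion of $\Pi$ and prove that it is universal. The same construction gives formality.

\subsection{Construction of the universal representation.}
Put
\[
\mathcal{C}_m^{\bullet}:=\bigoplus_{i,j}C^{\bullet}(G_K,M_{ij})\otimes_{\Lambda}e_i\Pi_me_j.
\]
The cup product and the product of $\Pi$ make $\bigoplus_m\mathcal{C}_m^{\bullet}$ a differential graded algebra. By Lemma \ref{cohom} and Lemma \ref{koszul}, $\rH^2(\mathcal{C}^{\bullet}_m)$ is the target of $D_m$. Likewise $(y_a)\mapsto\sum_ac_a\otimes y_a$ identifies the source of $D_m$ with $\rH^1(\mathcal{C}^{\bullet}_{m-1})$.

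\begin{prop}\label{mc}
There are cochains $\tau_m\in\mathcal{C}^1_m$ for $m\geq1$ such that $\tau_1=\sum_ac_a\otimes a$ and
\begin{equation}\label{mceq}
\partial\tau_m+\sum_{r+s=m}\tau_r\tau_s=0\qquad\text{for all }m.
\end{equation}
\end{prop}
\begin{proof}
The equation holds for $m=1$. By (\ref{dual}) the class of $\tau_1\tau_1$ is $\sum_j\omega_j$, which is zero in $\Pi_2$. So $\tau_2$ exists.

Let $m\geq3$, and suppose that $\tau_1,\dots,\tau_{m-1}$ satisfy the equations of index less than $m$. Put $o_m:=\sum_{r+s=m}\tau_r\tau_s$. It is a cocycle, since
\[
\partial o_m=\sum_{r+s=m}\bigl((\partial\tau_r)\tau_s-\tau_r(\partial\tau_s)\bigr)
=-\sum_{r+s+t=m}\tau_r\tau_s\tau_t+\sum_{r+s+t=m}\tau_r\tau_s\tau_t=0.
\]
Add to $\tau_{m-1}$ a cocycle $\eta=\sum_ac_a\otimes y_a$. The earlier equations remain true, and $o_m$ changes by $\eta\tau_1+\tau_1\eta$. By (\ref{dual}), the class of this change is $D_m((y_a))$. By Lemma \ref{rotation} we can choose $\eta$ so that $o_m$ becomes a coboundary, and then $\tau_m$ exists. Each cochain is modified at most once in this induction, and $\tau_1$ is never modified.
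\end{proof}

Let $A$ be a $\Lambda$-algebra with orthogonal idempotents $(e_i)_{i\in I}$ of sum $1$. We put
\[
A^{\natural}:=\bigoplus_{i,j}M_{ij}\otimes_{\Lambda}e_iAe_j,\qquad\rho_0(g):=\sum_i\rho_i(g)\otimes e_i\in A^{\natural},
\]
and we use the notation $\natural$ also for ideals. By Morita theory, $U\mapsto\bigoplus_iV_i\otimes e_iU$ is an equivalence from $A$-modules to $A^{\natural}$-modules. For a $1$-cochain $\sigma$ with values in $A^{\natural}$, direct computation shows that
\begin{equation}\label{hom}
g\mapsto(1+\sigma(g))\rho_0(g)\ \text{is multiplicative}\iff\partial\sigma+\sigma\cup\sigma=0.
\end{equation}

Let $\mathrm{Nil}(\Pi)$ be the category of $\Pi$-modules of finite length over $\Lambda$ which are killed by $\Pi_m$ for large $m$. Let $\Rep_{\Sigma}$ be the category of representations of $G_K$ on $\Lambda$-modules of finite length whose constituents lie in $\Sigma$. Put $\tau:=\sum_m\tau_m$. For $U\in\mathrm{Nil}(\Pi)$, we let $g\in G_K$ act on
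\[
\Phi(U):=\bigoplus_iV_i\otimes_{\Lambda}e_iU
\]
by $(1+\tau(g))\rho_0(g)$. This is a representation by (\ref{mceq}) and (\ref{hom}). The functor $\Phi$ is exact and $\Lambda$-linear. It sends the simple module at the vertex $i$ to $\bar V_i$, so it takes values in $\Rep_{\Sigma}$.

\subsection{Equivalence of categories.}

\begin{thm}\label{equiv}
The functor $\Phi:\mathrm{Nil}(\Pi)\to\Rep_{\Sigma}$ is an equivalence.
\end{thm}
\begin{proof}
For $r\geq3$ put $\Lambda_r:=\Lambda/\fm^r$ and $\Pi(r):=(\Pi/\Pi_{\geq r})\otimes\Lambda_r$. The map $g\mapsto(1+\tau(g))\rho_0(g)$ defines an algebra homomorphism $\Lambda[G_K]\to\Pi(r)^{\natural}$. Let $M\in\Rep_{\Sigma}$ have length at most $r$ over $\Lambda$, and let $B$ be the image of $\Lambda[G_K]$ in $\End_{\Lambda}(M)\times\Pi(r)^{\natural}$. We claim that the projection $\psi:B\to\Pi(r)^{\natural}$ is bijective.

The claim implies the theorem. By surjectivity, a $\Lambda[G_K]$-linear map between $\Pi(r)^{\natural}$-modules is $\Pi(r)^{\natural}$-linear, so $\Phi$ is fully faithful. By bijectivity, $M$ is a $\Pi(r)^{\natural}$-module, so it is in the essential image of $\Phi$.

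We now prove the claim. The ring $B$ is a finite $\Lambda_r$-algebra. It surjects onto $B_0:=\prod_i\End(V_i)\otimes\Lambda_r$ by Nakayama's lemma, since the $\bar V_i$ are absolutely irreducible and distinct. The kernel kills every constituent of $M$ and maps to the part of positive degree in $\Pi(r)^{\natural}$. So its $r$-th power is zero.

Systems of matrix units lift modulo a nilpotent ideal, and any two lifts are conjugate by a unit congruent to $1$. Hence we can write $B=A^{\natural}$, where $A=\bigoplus_i\Lambda_re_i\oplus J$ and $J$ is an ideal with $J^r=0$. After composing $\psi$ with conjugation by a unit whose part of degree zero is $1$, we may assume that $\psi$ comes from a homomorphism $A\to\Pi(r)$ which fixes the $e_i$ and sends $J$ to positive degrees. We denote it again by $\psi$.

Write the image of $g\in G_K$ in $B$ as $(1+\sigma(g))\rho_0(g)$ with $\sigma(g)\in J^{\natural}$. By (\ref{hom}), $\sigma$ is a cocycle modulo $J^2$. By Lemma \ref{cohom} its class has the form
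\[
\sum_a[c_a]\otimes\alpha_a,\qquad\alpha_a\in e_{t(a)}(J/J^2)e_{s(a)}.
\]

First we show that the $\alpha_a$ span $J/J^2$. Let $N$ be the quotient of $J/J^2$ by their span. In the quotient ring $B_0\oplus N^{\natural}$ of $B$, the cocycle $\sigma$ is a coboundary. So the image of $G_K$ lies in a conjugate of $B_0$. This image spans the quotient ring, and comparing lengths gives $N=0$.

Next, our conjugation changed $\tau_1$ only by a coboundary. So $\psi(\alpha_a)\equiv a$ modulo terms of degree at least two. It follows that $\psi$ is surjective and that the $\alpha_a$ form a $\Lambda_r$-basis of $J/J^2$.

Finally, lift the $\alpha_a$ to $e_{t(a)}Je_{s(a)}$. This gives a decomposition $J/J^3=J/J^2\oplus J^2/J^3$ of modules, and we write $\sigma\equiv\sigma_1+\sigma_2$ accordingly. By (\ref{hom}) we have $\partial\sigma_2+\sigma_1\cup\sigma_1=0$ with values in $(J^2/J^3)^{\natural}$. Taking cohomology classes and using Lemma \ref{cohom} and (\ref{dual}), we obtain
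\[
\sum_{s(a)=j}\alpha_{a^*}\alpha_a=0\quad\text{in }J^2/J^3\qquad(j\in I_0).
\]
Thus $a\mapsto\alpha_a$ defines a surjection from $\Pi(r)$ onto $\bigoplus_mJ^m/J^{m+1}$. So the length of $A$ is at most that of $\Pi(r)$, and the surjection $\psi$ is bijective.
\end{proof}

\subsection{Formality.}
A differential graded algebra is formal if a chain of quasi-isomorphisms of differential graded algebras joins it to its cohomology.

\begin{thm}\label{formal}
Let $\rho=\bigoplus_iV_i^{m_i}$ and $\br=\rho\otimes\kappa$. Then $C^{\bullet}(G_K,\ad\rho)$ and $C^{\bullet}(G_K,\ad\br)$ are formal.
\end{thm}
\begin{proof}
Assume first that all $m_i$ are $1$. Put $C:=C^{\bullet}(G_K,\ad\rho)$ and $\ell:=\Pi_0$. Let $\Omega$ be the graded dual of the normalized bar complex of $\Pi$ over $\ell$. It is the tensor algebra over $\ell$ of $\bigoplus_{m\geq1}\Pi_m^{\vee}$, where $(e_i\Pi_me_j)^{\vee}$ lies in $e_i\Omega e_j$ and has degree $1$ and weight $m$. On generators, the differential is minus the transpose of the product of $\Pi$. Equation (\ref{mceq}) says exactly that $\xi\mapsto(1\otimes\xi)(\tau)$ defines a homomorphism $f:\Omega\to C$ of differential graded algebras.

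The complex $\Omega$ computes $\mathrm{Ext}^{\bullet}_{\Pi}(\ell,\ell)$. By Lemma \ref{koszul}, $\rH^q(\Omega)$ has weight $q$ and vanishes for $q>2$. The part of $\Omega$ of weight $q$ has no terms of degree greater than $q$. So, with $\Pi_1^{\vee}=\rH^1(C)$, we have
\[
\rH^{\bullet}(\Omega)=T_{\ell}(\rH^1(C))/(\Pi_2^{\vee}),
\]
and the projection $\Omega\to\rH^{\bullet}(\Omega)$ which kills the generators of weight at least $2$ is a quasi-isomorphism of differential graded algebras.

The map $\rH^q(f)$ is bijective for $q=0,1$. By (\ref{dual}), the cup product $\rH^1(C)\otimes_{\ell}\rH^1(C)\to\rH^2(C)$ is surjective with kernel $\Pi_2^{\vee}$, so $\rH^2(f)$ is bijective too. In higher degrees both sides vanish. Hence $C$ is formal.

The same proof applies after reduction modulo $\fm$, since all the modules in Lemma \ref{cohom} and Lemma \ref{koszul} are free. For general $m_i$, we apply the construction $X\mapsto\bigoplus_{i,j}e_iXe_j\otimes\mathrm{Mat}_{m_i\times m_j}(\Lambda)$ to both quasi-isomorphisms.
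\end{proof}

\section{Equations of deformation rings.}
We deduce equations from Theorem \ref{equiv}, and we show that neither acyclicity nor semisimplicity can be omitted from the Goldman--Millson statement.

\subsection{Representations whose constituents form an acyclic set.}
Let $\Sigma$ be acyclic and let $\mathbf{m}=(m_i)_{i\in I}$ be a family of positive integers. Let $Y_{\mathbf{m}}$ be the affine scheme over $\mathbb{Z}$ of families of matrices $X_a$, of size $m_{t(a)}\times m_{s(a)}$, such that
\[
\sum_{s(a)=j}X_{a^*}X_a=0\qquad(j\in I_0).
\]
Put $\rho:=\bigoplus_iV_i^{m_i}$. By (\ref{dual}), the map $(X_a)\mapsto\sum_a[c_a]\otimes X_a$ gives an identification
\begin{equation}\label{cone}
Y_{\mathbf{m},\Lambda}=\{x\in\rH^1(\ad\rho)\mid x\cup x=0\}.
\end{equation}

\begin{thm}\label{model}
Let $\br:G_K\to\GL_n(\kappa)$ have semisimplification $\bigoplus_i\bar V_i^{m_i}$. There is a point $x\in Y_{\mathbf{m}}(\kappa)$, which is zero if and only if $\br$ is semisimple, such that
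\[
R^{\square}_{\br}\cong\widehat{\cO}_{Y_{\mathbf{m},\Lambda},x}[[t_1,\dots,t_s]],\qquad s=n^2-\sum_im_i^2.
\]
\end{thm}
\begin{proof}
By Theorem \ref{equiv} we have $\br\cong\Phi(\bar U)$ with $\dim_{\kappa}e_i\bar U=m_i$. After choosing bases, $\bar U$ defines a point $x$. It is zero exactly when $\bar U$ is semisimple.

Let $\mathrm{Def}$ be the functor of isomorphism classes of deformations of $\br$, and let $A$ be an Artin local $\Lambda$-algebra with residue field $\kappa$. A deformation to $A$ is an object of $\Rep_{\Sigma}$ with an action of $A$, free over $A$, together with an identification of its reduction with $\br$. The functor $\Phi$ is $\Lambda$-linear and commutes with change of $A$. Moreover $\Phi(U)$ is free over $A$ if and only if all the $e_iU$ are. So Theorem \ref{equiv} identifies the deformations of $\br$ with those of $\bar U$. The latter are automatically nilpotent, being successive extensions of copies of $\bar U$.

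An $A$-point of $Y_{\mathbf{m}}$ lifting $x$ is a deformation $U$ of $\bar U$ together with bases of the $e_iU$ lifting the chosen ones. Bases lift along surjections of Artin local rings. Hence $\mathrm{Spf}\,\widehat{\cO}_{Y_{\mathbf{m},\Lambda},x}\to\mathrm{Def}$ is formally smooth. The kernel of its tangent map comes from changes of bases, and has dimension $\sum_im_i^2-h^0(\ad\br)$. Similarly $\mathrm{Spf}\,R^{\square}_{\br}\to\mathrm{Def}$ is formally smooth, and the kernel of its tangent map has dimension $n^2-h^0(\ad\br)$. By \cite[\S2]{Sc}, both rings are power series rings over a hull of $\mathrm{Def}$, in these numbers of variables.
\end{proof}

\begin{corollary}\label{uniform}
Fix $n$ and $d$. There are finitely many affine schemes $Y$ over $\mathbb{Z}$, defined by homogeneous quadratic equations, with the following property. Let $p$ be a prime, let $[K:\Qp]=d$, and let $\br:G_K\to\GL_n(\kappa)$ have absolutely irreducible constituents. If $\Lambda=\cO$, assume $p>nd+1$. Then $R^{\square}_{\br}$ is a completed local ring of $Y_{\Lambda}$ for one of these $Y$.
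\end{corollary}
\begin{proof}
If $p>nd+1$ then $[K(\mu_p):K]\geq(p-1)/d>n$. So in both cases the constituents form an acyclic set by Lemma \ref{auto}. There are finitely many choices for $I$, $j\mapsto j^+$, $(n_i)$ and $(m_i)$ with $\sum_im_in_i=n$. We take the corresponding schemes $Y_{\mathbf{m}}\times\mathbb{A}^s$.
\end{proof}

\subsection{The criterion for semisimple representations.}

\begin{thm}\label{main}
Let $\br:G_K\to\GL_n(\kappa)$ be a direct sum of absolutely irreducible representations. The following are equivalent.
\begin{itemize}
\item[$\mathrm{(1)}$] The set of constituents of $\br$ is acyclic.
\item[$\mathrm{(2)}$] There is a lift $\rho$ of $\br$ to $\Lambda$ such that all $\rH^q(\ad\rho)$ are free and $R^{\square}_{\br}$ is the completed local ring at the origin of $\{c\in Z^1(\ad\rho)\mid c\cup c=0\ \text{in}\ \rH^2(\ad\rho)\}$.
\item[$\mathrm{(3)}$] $R^{\square}_{\br}$ is quadratic.
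\end{itemize}
\end{thm}
\begin{proof}
Assume (1) and take $\rho=\bigoplus_iV_i^{m_i}$. By Lemma \ref{cohom} its cohomology is free, and $Z^1(\ad\rho)$ is the direct sum of $\rH^1(\ad\rho)$ and the module of coboundaries, which is free of rank $n^2-\sum_im_i^2$. So (2) follows from Theorem \ref{model} and (\ref{cone}). Clearly (2) implies (3).

Assume (3). By Lemma \ref{auto} we only need to consider $\Lambda=\cO$. Write $R^{\square}_{\br}=\cO[[y_1,\dots,y_N]]/(q_1,\dots,q_r)$ with quadratic forms $q_i$, and let $\rho$ be the lift defined by $y_1=\dots=y_N=0$. The points with values in $k[\epsilon]/\epsilon^2$, and the points with values in $\cO[\epsilon]/\epsilon^2$ above $\rho$, show that
\[
\dim_kZ^1(\ad\br)=N=\mathrm{rank}_{\cO}Z^1(\ad\rho).
\]
By (\ref{euler}) we have $\dim Z^1(V)=(d+1)\dim V+h^2(V)$ over $k$ and over $E$. Hence $h^2(\ad\br)=h^2(\ad\rho\otimes E)$. By duality, the injection
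\[
\Hom_{G_K}(\rho,\rho(1))\otimes k\longrightarrow\Hom_{G_K}(\br,\br(1))
\]
is bijective.

A matrix $F\in\Hom_{G_K}(\rho,\rho(1))$ is conjugate to $\chi(g)F$ for every $g$. It is therefore nilpotent, because $\chi$ has infinite image. So every matrix in $\Hom_{G_K}(\br,\br(1))$ is nilpotent. If (1) failed, $\br$ would have a direct summand $W=S\oplus S(1)\oplus\dots\oplus S(l-1)$ with $S(l)\cong S$. An isomorphism $W\cong W(1)$, extended by zero on a complement, would not be nilpotent. This proves (1).
\end{proof}

\begin{rem}
Let $\Lambda=\cO$ and assume these conditions. The ring $R^{\square}_{\br}/\varpi$ has dimension $(d+1)n^2$ by \cite[Theorem 1.1]{BIP}. So the $h=\sum_{j\in I_0}m_jm_{j^+}$ quadrics which define it form a regular sequence. Its associated graded ring therefore has Hilbert series $(1+T)^h/(1-T)^{(d+1)n^2}$, and its multiplicity is $2^h$.
\end{rem}

\subsection{A non-semisimple representation whose ring is not quadratic.}

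\begin{prop}\label{example}
Assume that $\Lambda=E$, or that $\Lambda=\cO$ and $[K(\mu_p):K]>3$. Let $0\to\kappa\to W\to\kappa(1)\to0$ be a non-split extension and put $\br:=W\oplus\kappa(2)$. Then $R^{\square}_{\br}$ is not quadratic.
\end{prop}
\begin{proof}
The constituents are distinct and form an acyclic set, and $\kappa$ does not have characteristic $2$. Take $V_i=\Lambda(i)$ for $i=0,1,2$. A point of (\ref{cone}) is a matrix with entries $x_{ij}\in\rH^1(\Lambda(i-j))$ such that
\[
(x_{11}-x_{00})\cup x_{10}+x_{12}\cup x_{20}=0,\qquad(x_{22}-x_{11})\cup x_{21}-x_{01}\cup x_{20}=0.
\]
In dual bases these equations read
\[
u\cdot v+\beta'\cdot y=0,\qquad u'\cdot v'-\beta\cdot y=0.
\]
Here $u,v,u',v'$ have $d+1$ coordinates, the vectors $y=x_{20}$, $\beta=x_{01}$, $\beta'=x_{12}$ have $d$ coordinates, and all these coordinates are independent.

At the point corresponding to $\br$ only $\beta$ is non-zero, and we may assume $\beta_1\neq0$. Near this point we can write uniquely $\beta'=z\beta+w$ with $w_1=0$. The second equation eliminates $y_1$. By Theorem \ref{model}, $R:=R^{\square}_{\br}\otimes\kappa$ is a power series ring over the completion at the origin of the hypersurface
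\[
u\cdot v+\sum_{i=2}^dw_iy_i+z\,(u'\cdot v')=0.
\]
The singular locus lies in the subspace where $u$, $v$, $w_i$, $y_i$ vanish. There it is the union of $\{z=u'\cdot v'=0\}$ and $\{u'=v'=0\}$. So the singular locus of $\mathrm{Spec}\,R$ is reducible.

If $R^{\square}_{\br}$ were quadratic, then $R$ would be defined by a single quadratic form, because the number of equations in a minimal presentation is an invariant of $R$. The singular locus of a quadric is a linear subspace, which is irreducible. This is a contradiction.
\end{proof}

\begin{rem}
For $\Lambda=E$ the results of this section extend to $B$-pairs, or equivalently to $(\varphi,\Gamma)$-modules over the Robba ring, which are pure of any slope. After enlarging $E$ there is an $E$-$B$-pair of rank one and of the opposite slope (\cite[\S1.4]{Na}). Twisting by it reduces us to slope zero, that is, to representations of $G_K$ (\cite{Be}).
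\end{rem}

\section{Representations with values in an algebraic group.}
In this last section the coefficient field is $E$. Let $G$ be a linear algebraic group over $E$ with Lie algebra $\fg$, and let $\rho:G_K\to G(E)$ be a continuous homomorphism. We assume that $\fg$ is a semisimple $G_K$-module. This holds, for example, if the Zariski closure of the image of $\rho$ is reductive. Let $R^{\square}_{G,\rho}$ be the complete noetherian local $E$-algebra which pro-represents the lifts of $\rho$ to Artin local $E$-algebras with residue field $E$. Its tangent space is $Z^1(\fg)$. For $1$-cochains with values in a Lie algebra we write $[c,c'](g,h):=[c(g),g\,c'(h)]$.

\subsection{A graded Lie algebra with one relation.}
We use Chevalley's theorem that tensor products of semisimple representations are semisimple in characteristic zero. For semisimple $N$, the generator of $\rH^2(E(1))$ gives a functorial isomorphism
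\begin{equation}\label{h2}
\Hom_{G_K}(E(1),N)\cong\rH^2(N).
\end{equation}

For each isomorphism class $S$ of constituents of $\fg$, choose cocycles $c_{S,1},\dots,c_{S,r_S}$ whose classes form a basis of $\rH^1(S)$ over the division algebra $\End_{G_K}(S)$. Put $H:=\bigoplus_SS^{r_S}$ and $\lambda_1:=(c_{S,i})\in Z^1(H)$. By construction the map
\begin{equation}\label{univ}
\Hom_{G_K}(H,N)\to\rH^1(N),\qquad f\mapsto[f\circ\lambda_1]
\end{equation}
is injective for every semisimple $N$, and it is bijective for $N=\fg$.

Let $L=\bigoplus_{m\geq1}L_m$ be the free Lie algebra on $H$. Under (\ref{h2}), the class of $[\lambda_1,\lambda_1]$ corresponds to a map $\omega:E(1)\to L_2$. Let $\fu=\bigoplus_m\fu_m$ be the quotient of $L$ by the ideal generated by the image of $\omega$. Each $\fu_m$ is a semisimple representation of finite dimension. The Campbell--Hausdorff series makes $\prod_m\fu_m$ a group, whose law we denote by $*$.

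\begin{prop}\label{lie}
There are cochains $\lambda_m\in C^1(G_K,\fu_m)$ for $m\geq2$ such that $\lambda:=\sum_{m\geq1}\lambda_m$ satisfies $\lambda(gh)=\lambda(g)*g\lambda(h)$.
\end{prop}
\begin{proof}
In degree $m$ the equation reads $\partial\lambda_m+o_m=0$, where $o_m(g,h)$ is the part of degree $m$ of the non-linear terms of $\lambda(g)*g\lambda(h)$. It depends only on $\lambda_1,\dots,\lambda_{m-1}$. If the equations of lower degree hold, then $o_m$ is the obstruction to lifting a cocycle through a central extension by $\fu_m$, so it is a $2$-cocycle. The class of $o_2=\frac12[\lambda_1,\lambda_1]$ vanishes by the definition of $\fu$.

Let $m\geq3$, and add a cocycle $\eta$ to $\lambda_{m-1}$. This preserves the equations of lower degree. It changes $o_m$ by $\frac12([\lambda_1,\eta]+[\eta,\lambda_1])$, which is cohomologous to $[\lambda_1,\eta]$. As in Proposition \ref{mc}, it suffices to show that the composite
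\[
\rH^1(\fu_{m-1})\xrightarrow{\lambda_1\cup}\rH^2(H\otimes\fu_{m-1})\longrightarrow\rH^2(\fu_m)
\]
is surjective. The second map is onto because the bracket $H\otimes\fu_{m-1}\to\fu_m$ is. By Tate duality the transpose of the first map is, up to sign, the map (\ref{univ}) for $N=\fu_{m-1}^{\vee}(1)$. That map is injective, so the first map is onto.
\end{proof}

\subsection{The quadratic cone.}

\begin{thm}\label{group}
The ring $R^{\square}_{G,\rho}$ is isomorphic to the completed local ring at the origin of $\{c\in Z^1(\fg)\mid[c,c]=0\ \text{in}\ \rH^2(\fg)\}$.
\end{thm}
\begin{proof}
Put $R:=R^{\square}_{G,\rho}$. Let $P$ be the graded coordinate ring of the cone and $\widehat P$ its completion. Choose a complement $\mathfrak{b}$ of $\fg^{G_K}$ in $\fg$.

Let $A$ be an Artin local $E$-algebra with residue field $E$ and maximal ideal $\fm_A$, and let $c\in Z^1(\fg)\otimes\fm_A$ be a point of the cone. Since (\ref{univ}) is bijective for $\fg$, there are unique $f\in\Hom_{G_K}(H,\fg\otimes\fm_A)$ and $b\in\mathfrak{b}\otimes\fm_A$ with
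\[
c(g)=f(\lambda_1(g))+b-gb.
\]
Extend $f$ to a homomorphism of Lie algebras $L\to\fg\otimes\fm_A$. It sends the class of $[\lambda_1,\lambda_1]$ to that of $[c,c]$, which is zero. So $f\circ\omega=0$ by (\ref{h2}). Hence $f$ factors through $\fu$, and it kills $\fu_m$ for large $m$. By Proposition \ref{lie},
\[
g\longmapsto\exp(b)\,\exp\bigl(f(\lambda(g))\bigr)\,\rho(g)\,\exp(-b)
\]
is a continuous homomorphism $G_K\to G(A)$ lifting $\rho$. The construction is functorial in $A$. So it defines a homomorphism $\pi:R\to\widehat P$, which induces the identity of $Z^1(\fg)$ on tangent spaces.

Let $\mathfrak{n}$ be the maximal ideal of $R$ and choose a linear splitting $\mathfrak{n}/\mathfrak{n}^3=\mathfrak{n}/\mathfrak{n}^2\oplus\mathfrak{n}^2/\mathfrak{n}^3$. Write the universal lift modulo $\mathfrak{n}^3$ as $\exp(\sigma_1+\sigma_2)\rho$ accordingly. Then $\sigma_1$ is the tautological cocycle, and $\partial\sigma_2+\frac12[\sigma_1,\sigma_1]=0$. So the equations of the cone hold in $\mathrm{gr}\,R=\bigoplus_m\mathfrak{n}^m/\mathfrak{n}^{m+1}$, and we get a surjection $P\to\mathrm{gr}\,R$. Its composite with $\mathrm{gr}\,\pi:\mathrm{gr}\,R\to P$ is the identity in degree one, hence in all degrees. Therefore $\mathrm{gr}\,\pi$ is bijective, and so is $\pi$.
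\end{proof}

\appendix
\section{List of notations}
The principal symbols are introduced in the following places.
\begin{itemize}
\item[0:] $K$, $d$, $E$, $\cO$, $k$, $\Lambda$, $\kappa$, $\varpi$, $\fm$, $\chi$, $\partial$, $h^q$, $R^{\square}_{\br}$.
\item[1.1:] $\Sigma$, $I$, $I_0$, $j^+$, $n_i$, $V_i$, $M_{ij}$.
\item[1.2:] $Q$, $s(a)$, $t(a)$, $c_a$, $a^*$, $e_i$, $\omega_j$, $\Pi$, $D_m$.
\item[2.1:] $\mathcal{C}^{\bullet}_m$, $\tau$, $A^{\natural}$, $\rho_0$, $\mathrm{Nil}(\Pi)$, $\Rep_{\Sigma}$, $\Phi$.
\item[3.1:] $Y_{\mathbf{m}}$.
\item[4:] $G$, $\fg$, $R^{\square}_{G,\rho}$, $H$, $\fu$, $\lambda$.
\end{itemize}

\end{document}
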